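\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}

\title{Prime Mirkovi\'c-Vilonen Polytopes From Dyck Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Mirkovi\'c-Vilonen (MV) polytope is a Minkowski sum of prime ones, but little is known about the primes outside of small rank. We determine how many there are of each width in type $A$. The MV polytopes in $\RR^n$ of width at most $k$ correspond to $k$-tuples of noncrossing Dyck paths, and we prove that a positive proportion of them are prime. Hence the number of primes of width $k$ has order $4^{kn}n^{-k(2k+1)/2}$. We also show that a random MV polytope of bounded width can be decomposed only near its first and last coordinates. In particular, sums of lattice path matroid polytopes, which include the known families from matroid theory and Schubert calculus, are negligible in every width $k\geq 2$.
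\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Mirkovi\'c-Vilonen (MV) polytopes are the moment polytopes of MV cycles in the affine Grassmannian. Anderson \cite{Anderson} used them to compute weight and tensor product multiplicities. He also observed, for a few groups of small rank, that all of them are Minkowski sums of a short list of \emph{prime} polytopes, and that the primes which may be added to one another are grouped into \emph{clusters}. Kamnitzer \cite{Kamnitzer} characterized MV polytopes by the tropical Pl\"ucker relations and deduced that the same picture holds for every group: MV polytopes are the lattice points of a fan, and the primes generate its cones.

This argument does not say what the primes are or how many there are. Sanchez \cite{Sanchez} proved that the matroid polytopes which are MV polytopes are those of lattice path matroids. He built further MV polytopes by adding these together, and he pointed out how little is understood about the structure and enumeration of clusters. Koshevoy, Li and Zhang \cite{KLZ} showed that Schubert matroid polytopes are prime and determined which of their sums are MV polytopes. They ask for all the primes \cite[Problem 4.5]{KLZ}.

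All the building blocks in these two papers fit in a unit cube. It is therefore natural to sort MV polytopes in $\RR^n$ by their \textbf{width}, the least $k$ such that a translate lies in $[0,k]^n$. In this paper we count the primes of every width, up to a constant factor. Throughout, polytopes are counted up to translation.

In Section \ref{sec:background} we recall the definitions. In Section \ref{sec:multisegments} we extend the description of lattice path matroids as transversal matroids of intervals to all MV polytopes. A \textbf{multisegment} $f$ assigns a nonnegative weight to each interval $[i,j]\subseteq[n]$ with $i<j$. Given $S\subseteq[n]$, let each $s\in S$ choose a chain of nested intervals containing $s$, and let $\mu_f(S)$ be the largest possible total weight of the intervals chosen. This function is submodular, so it defines a polytope $P(f)$.

\begin{maintheorem}\label{thm:A}
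The map $f\mapsto P(f)$ is a bijection from integral multisegments to MV polytopes in $\RR^n$ up to translation. The MV polytopes of width at most $k$ correspond to the $k$-tuples of noncrossing Dyck paths of length $2n$, and their number is
\[M(k,n)=\prod_{1\leq i\leq j\leq n-1}\frac{i+j+2k}{i+j}.\]
\end{maintheorem}

Theorem \ref{thm:A} is mostly an assembly of known ingredients. The function $\mu_f$ is a form of the path formula of Berenstein, Fomin and Zelevinsky \cite{BFZ}, and the indexing of MV polytopes by multisegments is due to Anderson and Kogan \cite{AK} and Kamnitzer \cite{Kamnitzer}. The count comes from \cite{Stanley,SCV}. We give a direct proof because we need the description by chains.

In Section \ref{sec:summands} we use this description to study Minkowski summands. Whenever two chains tie for the maximum, they must tie in every summand. We find two local configurations of Dyck paths which force such ties. In Section \ref{sec:random} we show that random noncrossing paths are full of these configurations, except near their ends. This gives our second theorem.

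\begin{maintheorem}\label{thm:B}
Fix $k\geq1$. There is a constant $C$ such that the following holds for all integers $n$ and $T$ with $1\leq T\leq n/3$. Let $P(f)$ be a uniformly random MV polytope in $\RR^n$ of width at most $k$. With probability at least $1-CT^{-1/4}$, for every MV summand $P(g)$ of $P(f)$ there is a number $c$ such that
\[g(I)=c\,f(I)\quad\text{whenever } I\not\subseteq[1,T]\text{ and }I\not\subseteq[n-T+1,n].\]
On this event, the smallest cone of the MV fan containing $P(f)$ has dimension at most $T^2$.
\end{maintheorem}

For comparison, the fan itself has dimension $\binom n2$. One consequence is that the combinatorial families studied so far are far from typical.

\begin{corollary}\label{cor:negligible}
Fix $k\geq2$. Among the MV polytopes in $\RR^n$ of width at most $k$, the proportion which are Minkowski sums of dilates of lattice path matroid polytopes tends to $0$ as $n\to\infty$.
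\end{corollary}

Such sums include all MV polytopes which are flag matroid polytopes, Bruhat interval polytopes or Schubitopes \cite{Sanchez,FMS}.

In Section \ref{sec:primes} we show how to repair the ends of the paths at bounded cost. This proves our main result. Let $p(k,n)$ be the number of prime MV polytopes in $\RR^n$ of width exactly $k$.

\begin{maintheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item For each $k\geq1$ there is a constant $c_k>0$ such that, for all large $n$,
\[c_k\leq\frac{p(k,n)}{M(k,n)}\leq1-c_k.\]
In particular, $p(k,n)=\Theta\big(4^{kn}\,n^{-k(2k+1)/2}\big)$ as $n\to\infty$.
\item If $1\leq k=k(n)=o(n)$, then $p(k,n)=4^{(1-o(1))kn}$.
\end{enumerate}
\end{maintheorem}

The case $k=1$ amounts to counting connected lattice path matroids \cite{BMN}. We know of no earlier asymptotic count of the primes of any fixed width $k\geq 2$. The primes in the proof are explicit, and they give correspondingly many prime simple modules over quiver Hecke algebras (Corollary \ref{cor:KLR}). We do not classify the primes or the clusters, we do not prove that the ratio in Theorem \ref{thm:C} converges, and we treat only type $A$.

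\section{Background}\label{sec:background}

We write $[i,j]=\{i,\ldots,j\}$ and $[n]=[1,n]$. We abbreviate $S\cup\{a\}$ to $Sa$, and similarly for $Sab$. For $x\in\RR^n$ we put $x(S)=\sum_{i\in S}x_i$.

\subsection{Generalized Permutahedra}

A function $\mu\colon2^{[n]}\to\RR$ with $\mu(\emptyset)=0$ is \textbf{submodular} if
\[\mu(Sa)+\mu(Sb)\geq\mu(S)+\mu(Sab)\]
for all $S$ and all distinct $a,b\notin S$. It then defines the \textbf{generalized permutahedron}
\[P=\{x\in\RR^n\mid x([n])=\mu([n]),\ x(S)\leq\mu(S)\text{ for all }S\},\]
and we recover $\mu$ as $\mu_P(S)=\max_{x\in P}x(S)$; see \cite{Fujishige}. We also use the supermodular function
\[\mu^P(S)=\min_{x\in P}x(S)=\mu_P([n])-\mu_P([n]\setminus S).\]
Both functions are additive under Minkowski sum.

We call $P$ \textbf{normalized} if $\mu^P(\{i\})=0$ for all $i$. Each $P$ has exactly one normalized translate, and normalization commutes with Minkowski sum. The width of a normalized $P$ is $\max_i\mu_P(\{i\})$.

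\subsection{Mirkovi\'c-Vilonen Polytopes}

We take Kamnitzer's characterization \cite{Kamnitzer} as the definition. It is convenient to allow real vertices.

\begin{definition}
A generalized permutahedron with submodular function $\mu$ is a \textbf{real MV polytope} if
\begin{equation}\label{eq:plucker}
\mu(Sb)+\mu(Sac)=\max\big(\mu(Sa)+\mu(Sbc),\ \mu(Sc)+\mu(Sab)\big)
\end{equation}
for all $S\subseteq[n]$ and all $a<b<c$ outside $S$. It is an \textbf{MV polytope} if moreover $\mu$ takes integer values.
\end{definition}

Taking complements shows that \eqref{eq:plucker} is equivalent to the same system for $\mu^P$, with $\min$ in place of $\max$.

\subsection{Summands and Primes}

An \textbf{MV summand} of $P$ is a real MV polytope $Q$ such that $P=Q+R$ for some real MV polytope $R$.

Deciding which term attains the maximum in each relation \eqref{eq:plucker} cuts out a polyhedral cone of normalized real MV polytopes. These cones and their faces form the \textbf{MV fan}. The smallest cone containing $P$ consists of the nonnegative multiples of the normalized MV summands of $P$.

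\begin{definition}
An MV polytope $P$ which is not a point is \textbf{prime} if every MV summand of $P$ is a translate of $cP$ for some $c\geq 0$, and $P$ is not a translate of $dP'$ for an MV polytope $P'$ and an integer $d\geq2$.
\end{definition}

Thus the primes are the primitive generators of the rays of the MV fan, as in \cite{KLZ}. One can instead call prime every MV polytope, other than a point, which is not a sum of two MV polytopes of positive dimension, as in the generating sets of \cite{Anderson,Kamnitzer}. This class contains ours. The proof of Theorem \ref{thm:C} applies to both definitions.

\section{Multisegments}\label{sec:multisegments}

\subsection{Covering Segments by Chains}

A \textbf{segment} is an interval $[i,j]\subseteq[n]$ with $i<j$. We order segments by inclusion. A \textbf{multisegment} is a function $f$ from segments to $\RR_{\geq0}$, and it is \textbf{integral} if its values are integers. The \textbf{weight} of a set $U$ of segments is $f(U)=\sum_{I\in U}f(I)$.

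\begin{definition}
Let $S\subseteq[n]$. A set of segments is \textbf{$S$-covered} if it has the form $\bigcup_{s\in S}C_s$, where each $C_s$ is a possibly empty chain of segments containing $s$. We let $\mu_f(S)$ be the largest weight of an $S$-covered set.
\end{definition}

The set of all segments is $[n]$-covered, since segments with a common left endpoint form a chain. The following values of $\mu_f$ are just as easy to find.

\begin{lemma}\label{lem:window}
Let $J\subseteq[n]$ be a nonempty interval, and let $U_J$ be the set of segments not contained in $J$.
\begin{enumerate}
\item We have $\mu_f([n]\setminus J)=f(U_J)$.
\item Let $s\in J$ and $S=([n]\setminus J)\cup\{s\}$. Then $U_J\cup C$ is $S$-covered for every chain $C$ of segments $I$ with $s\in I\subseteq J$. Every $S$-covered set is contained in such a union.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each element to the left of $J$ all the segments which start there, and give each element to the right of $J$ all the segments which end there. These chains cover $U_J$. No element of $[n]\setminus J$ lies in a segment inside $J$. Both claims follow.
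\end{proof}

A \textbf{thread} from $s$ is a maximal chain of intervals from $\{s\}$ to $[n]$. We record it by the left endpoint $q(\ell)$ of its member with $\ell+1$ elements. So a thread is a function on $[0,n-1]$ with
\[q(0)=s,\qquad1\leq q(\ell)\leq n-\ell,\qquad q(\ell+1)-q(\ell)\in\{0,-1\}.\]
Extend $f$ by zero to one-element intervals. Then $\mu_f(S)$ is the largest weight of a union of threads, one from each $s\in S$. If we sort the values of several threads at each $\ell$, we obtain threads $q_1\leq q_2\leq\cdots$ with the same union and the same starting points.

\begin{lemma}\label{lem:submodular}
The function $\mu_f$ is submodular.
\end{lemma}

\begin{proof}
Take optimal families of threads for $S$ and for $Sab$, where $a<b$, and sort all of these threads together. Each element of $S$ starts two consecutive threads. Hence the threads of odd index start at the elements of $Sa$, and those of even index start at the elements of $Sb$. An interval used by one of the original families is used by at least one of the new families. An interval used by both lies on two consecutive sorted threads, so it is used by both new families. Therefore $\mu_f(Sa)+\mu_f(Sb)\geq\mu_f(S)+\mu_f(Sab)$.
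\end{proof}

We write $P(f)$ for the generalized permutahedron of $\mu_f$.

\subsection{Classification}

Form a directed graph on the nonempty intervals of $[n]$, with edges from $[i,j]$ to $[i-1,j]$ and to $[i,j+1]$. The next lemma is an uncrossing argument of the kind familiar from Greene's theorem.

\begin{lemma}\label{lem:uncross}
Let $|S|=r$. Then $\mu_f(S)$ is the largest weight of a family of $r$ vertex-disjoint paths from the vertices $\{s\}$, $s\in S$, to the vertices $[1,j]$, $n-r<j\leq n$.
\end{lemma}

\begin{proof}
The segments on such a family form an $S$-covered set. Conversely, let $q_1\leq\cdots\leq q_r$ be threads from the elements of $S$. For $0\leq\ell\leq n-r$ define
\[q'_t(\ell)=\max_{u\leq t}\big(q_u(\ell)+t-u\big),\qquad q''_t(\ell)=\min\big(q'_t(\ell),\ n-\ell-r+t\big).\]
Each $q''_t$ has increments in $\{0,-1\}$, and $1\leq q''_1(\ell)<\cdots<q''_r(\ell)\leq n-\ell$. Also $q''_t(0)=q_t(0)$ and $q''_t(n-r)=t$. So the $q''_t$ are disjoint paths from $S$ to the intervals $[t,n-r+t]$.

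Fix $\ell$, and let $v=q_u(\ell)$. We claim that $v$ is one of the $q''_t(\ell)$. Let $t\leq u$ be least with $q'_t\geq v$. We have $q_t\leq v$, and either $t=1$ and $q'_t=q_t$, or $q'_t=\max(q_t,q'_{t-1}+1)$. Thus $q'_t=v$. If $n-\ell-r+t\geq v$, then $q''_t=v$. Otherwise there is $t'$ with $t<t'\leq r$ and $n-\ell-r+t'=v$, and then $q''_{t'}=v$.

Finally, continue the $t$th path from $[t,n-r+t]$ to $[1,n-r+t]$. These continuations are disjoint and contain every interval with more than $n-r+1$ elements. The resulting family contains all the original threads.
\end{proof}

\begin{proposition}\label{prop:bijection}
The map $f\mapsto P(f)$ is a bijection from multisegments to normalized real MV polytopes. Its inverse is given by
\begin{equation}\label{eq:inverse}
f([i,j])=\mu^P([i,j])-\mu^P([i+1,j])-\mu^P([i,j-1])+\mu^P([i+1,j-1]).
\end{equation}
The polytope $P(f)$ is an MV polytope if and only if $f$ is integral, and its width is the largest weight of a chain.
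\end{proposition}

\begin{proof}
Give the vertex $I$ the weight $z^{f(I)}$, where $z>0$. Let $X_{s,j}$ be the sum, over paths from $\{s\}$ to $[1,j]$, of the product of the vertex weights. Let $\Delta_S$ be the minor of $X$ with row set $S$ and the last $|S|$ columns. The graph is planar, with the sources and sinks in compatible order on its boundary. By the Lindstr\"om-Gessel-Viennot lemma, $\Delta_S$ is the generating function of the families in Lemma \ref{lem:uncross}. It is therefore a positive sum of powers of $z$ with largest exponent $\mu_f(S)$. The Pl\"ucker relation
\[\Delta_{Sb}\Delta_{Sac}=\Delta_{Sa}\Delta_{Sbc}+\Delta_{Sc}\Delta_{Sab}\]
now gives \eqref{eq:plucker}. So $P(f)$ is a real MV polytope.

By Lemma \ref{lem:window}, for every interval $J$ we have
\begin{equation}\label{eq:intervals}
\mu^{P(f)}(J)=\sum_{I\subseteq J}f(I).
\end{equation}
Hence $P(f)$ is normalized and satisfies \eqref{eq:inverse}.

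Conversely, let $P$ be a normalized real MV polytope and define $f$ by \eqref{eq:inverse}. Supermodularity gives $f\geq0$, and \eqref{eq:intervals} shows that $\mu^P$ and $\mu^{P(f)}$ agree on intervals. As in \cite{BFZ,DKK}, this implies that they agree everywhere. Indeed, a set which is not an interval can be written as $Sac$, where $a$ is its minimum, $c$ is its maximum, and some $b$ between them is missing. The other five sets in the relation for $(S,a,b,c)$ have smaller diameter, so we may use induction.

The claim about integrality follows from \eqref{eq:inverse}. The claim about width holds because the members of a chain have a common element.
\end{proof}

\begin{example}
An integral multisegment of width one is an antichain of segments, each of weight one. Then $\mu_f$ is the rank function of the transversal matroid of these segments, which is a lattice path matroid \cite{BMN}. This recovers the classification in \cite[Theorem A]{Sanchez}.

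At the other extreme, suppose that any two segments in the support of $f$ are nested or disjoint. Then $\mu_f(S)$ is the weight of the segments which meet $S$, so $P(f)$ is a Minkowski sum of dilated simplices. The Pitman-Stanley polytopes are of this form.
\end{example}

\subsection{Fans of Dyck Paths}

A \textbf{Dyck path} of length $2n$ is a function $D\colon[0,2n]\to\mathbb{Z}_{\geq0}$ with steps $\pm1$ and $D(0)=D(2n)=0$. We call its argument \textbf{time}. A \textbf{run} is a maximal time interval on which $D$ is monotone, and the length of a run is its number of steps. A \textbf{peak} is an up step followed by a down step, and a \textbf{valley} is a down step followed by an up step.

We identify a valley with the segment $[i,j]$, where $i$ down steps and $j-1$ up steps have been made on reaching it. This valley occurs at time $i+j-1$ and height $j-i-1$.

A \textbf{$k$-fan} is a tuple $D_1\leq\cdots\leq D_k$ of Dyck paths of length $2n$. We always set $D_0=0$. For a multisegment $f$ and an interval $J$, let $\varphi_f(J)$ be the largest weight of a chain of segments contained in $J$.

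\begin{proposition}\label{prop:fans}
Given a $k$-fan, let $f(I)$ be the number of $m\in[k]$ such that $I$ is a valley of $D_m$. This defines a bijection from $k$-fans to integral multisegments of width at most $k$. Moreover,
\begin{equation}\label{eq:phi}
\varphi_f([i,j])=\#\{m\in[k]\mid j-i>D_m(i+j-1)\},
\end{equation}
and the valleys of $D_m$ are the minimal segments with $\varphi_f\geq m$.
\end{proposition}

\begin{proof}
This is Stanley's transfer map \cite{Stanley} for the poset of segments. The function $\varphi_f$ vanishes on one-element intervals and satisfies
\[\varphi_f([i,j])=f([i,j])+\max\big(\varphi_f([i+1,j]),\varphi_f([i,j-1])\big).\]
So $f\mapsto\varphi_f$ is a bijection from integral multisegments of width at most $k$ to order-preserving maps from segments to $[0,k]$. Such a map is the same as a decreasing sequence of upward closed sets $F_m=\{\varphi_f\geq m\}$. The recursion shows that $f(I)$ is the number of $m$ for which $I$ is minimal in $F_m$.

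Draw the segment $[i,j]$ at the point $(i+j-1,j-i)$. An upward closed set is then the set of segments strictly above a unique Dyck path, and its minimal elements sit directly above the valleys.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Propositions \ref{prop:bijection} and \ref{prop:fans} with the product formula for the number of $k$-fans, due to de Sainte-Catherine and Viennot \cite{SCV}.
\end{proof}

The product formula gives
\[\frac{M(k,n+1)}{M(k,n)}=\prod_{t=1}^{2k}\frac{2n+t}{n+t}=4^k\Big(1-\frac{k(2k+1)}{2n}+O(n^{-2})\Big)\]
for fixed $k$. Hence there is a constant $\kappa_k>0$ such that
\begin{equation}\label{eq:growth}
M(k,n)\sim\kappa_k\,4^{kn}\,n^{-k(2k+1)/2}.
\end{equation}

\section{Minkowski Summands}\label{sec:summands}

\subsection{Ties}

By Proposition \ref{prop:bijection}, each MV summand of $P(f)$ is a translate of $P(g)$ for a unique multisegment $g$. We then say that $g$ is a \textbf{summand} of $f$.

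\begin{lemma}\label{lem:ties}
Let $g$ be a summand of $f$.
\begin{enumerate}
\item We have $0\leq g\leq f$.
\item If $U$ is $S$-covered and $f(U)=\mu_f(S)$, then $g(U)=\mu_g(S)$.
\item Let $J$ be an interval and $s\in J$. Among the chains of segments $I$ with $s\in I\subseteq J$, all those of largest $f$-weight have the same $g$-weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P(f)=P(g)+P(h)$. Formula \eqref{eq:inverse} is linear, so $f=g+h$, which gives (1). For $U$ as in (2),
\[\mu_f(S)=g(U)+h(U)\leq\mu_g(S)+\mu_h(S)=\mu_f(S),\]
so equality holds in both terms. Part (3) follows from (2) and Lemma \ref{lem:window}.
\end{proof}

If $P(f)=P(g_1)+\cdots+P(g_r)$, then every $g_t$ is a summand of $f$. Indeed, $f=\sum g_t$ by \eqref{eq:inverse}, and $\mu_f\leq\mu_{g_t}+\mu_{f-g_t}\leq\sum_u\mu_{g_u}=\mu_f$.

\begin{example}
Let $n=5$, and let $f$ give weight one to $[2,3]$, $[1,4]$ and $[3,5]$ and weight zero to all other segments. Let $g$ be a summand. Taking $J=[1,5]$ and $s=4$ gives $g([1,4])=g([3,5])$. Taking $J=[2,5]$ and $s=3$ gives $g([2,3])=g([3,5])$. So $P(f)$ is a prime of width two.
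\end{example}

\subsection{Ties Along a Path}

For the rest of this section, $f$ is the multisegment of a $k$-fan $(D_1,\ldots,D_k)$. A peak is \textbf{inner} if it lies between two valleys of its path.

\begin{definition}
Consider an inner peak of $D_m$ at time $\sigma$, whose two adjacent runs have lengths $p$ and $q$. It is \textbf{roomy} if
\[D_m(\sigma)-D_{m-1}(\sigma)\geq2\max(p,q),\]
and either $m=k$ or $D_{m+1}(\sigma)>D_m(\sigma)$.
\end{definition}

\begin{lemma}\label{lem:roomy}
Let $I$ and $I'$ be the valleys on the two sides of a roomy peak. Then $f(I)=f(I')=1$, and $g(I)=g(I')$ for every summand $g$ of $f$.
\end{lemma}

\begin{proof}
Suppose that the peak belongs to $D_m$, occurs at time $\sigma$ and has height $H$. Let $p$ be the length of the run before it and $q$ the length of the run after it. If $I=[i,j]$, then $I'=[i+q,j+p]$.

The union $J=[i,j+p]$ is drawn at the point $(\sigma,H+1)$. By \eqref{eq:phi} and the second condition for a roomy peak, $\varphi_f(J)=m$.

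The intersection $J'=[i+q,j]$ is drawn at $(\sigma+q-p,\ H+1-p-q)$. Since $2\max(p,q)=p+q+|p-q|$, the first condition gives
\[H+1-p-q>D_{m-1}(\sigma)+|p-q|\geq D_{m-1}(\sigma+q-p).\]
So $J'$ is a segment, and $\varphi_f(J')\geq m-1$.

Choose a chain $C$ in $J'$ of weight at least $m-1$, and an element $s\in J'$ lying in all of its members. The chains $C\cup\{I\}$ and $C\cup\{I'\}$ lie in $J$ and have weight at least $m$. Hence both have weight exactly $m$, which is the maximum, and $f(I)=f(I')=1$. Lemma \ref{lem:ties}(3) gives $g(I)=g(I')$.
\end{proof}

\subsection{Ties Between Paths}

We say that $j\in[2,n-1]$ \textbf{links} $D_m$ to $D_{m+1}$ if the fan has exactly two valleys with right endpoint in $\{j,j+1\}$, namely a valley of $D_{m+1}$ with right endpoint $j$ and a valley of $D_m$ with right endpoint $j+1$.

\begin{lemma}\label{lem:link}
If $I$ and $I'$ are these two valleys, then $g(I)=g(I')$ for every summand $g$ of $f$.
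\end{lemma}

\begin{proof}
Let $I$ be the valley of $D_{m+1}$. Clearly $I'\not\subseteq I$. Suppose that $I\subseteq I'$. Then $\varphi_f(I')\geq m+1$. Since $I'$ is minimal among segments with $\varphi_f\geq m$, it would also be a valley of $D_{m+1}$, contrary to the definition of a link. So $I$ and $I'$ are incomparable.

Both contain $j$, both have weight one, and they are the only segments of positive weight which contain $j$ and lie in $[1,j+1]$. Apply Lemma \ref{lem:ties}(3) with $J=[1,j+1]$ and $s=j$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that each path has at least two valleys, that every inner peak is roomy, and that $D_m$ is linked to $D_{m+1}$ for every $m<k$. Then $P(f)$ is a prime MV polytope of width $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:roomy}, $f$ takes only the values $0$ and $1$, and any summand $g$ is constant on the valleys of each path. By Lemma \ref{lem:link}, these $k$ constants agree. As $g$ vanishes wherever $f$ does, $g$ is a multiple of $f$. The multisegment $f$ is not a proper multiple of an integral multisegment, so $P(f)$ is prime. Its width is $k$ because $D_k$ has a valley.
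\end{proof}

\section{Random MV Polytopes}\label{sec:random}

Fix $k$, and let $(D_1,\ldots,D_k)$ be a uniformly random $k$-fan of length $2n$. In this section, constants depend only on $k$ and may change from line to line.

For a time $\sigma$, let
\[\gamma(\sigma)=\min_{m\in[k]}\big(D_m(\sigma)-D_{m-1}(\sigma)\big),\]
and let $\rho(\sigma)$ be the length of the longest run, in any of the $k$ paths, which contains $\sigma$. We call $\sigma$ \textbf{good} if $\gamma(\sigma)\geq2\rho(\sigma)$. Every inner peak at a good time is roomy.

\subsection{Nonintersecting Walks}

Put $Y_m=D_m+2m-1$. Then $Y=(Y_1,\ldots,Y_k)$ starts and ends at $y^0=(1,3,\ldots,2k-1)$ and stays in the region $0<y_1<\cdots<y_k$. Let $W_t(y)$ be the number of $k$-tuples of walks with $t$ steps $\pm1$ which go from $y^0$ to $y$ inside this region. Thus $W_{2t}(y^0)=M(k,t)$. Put
\[V(y)=\prod_iy_i\prod_{i<j}(y_j^2-y_i^2),\qquad b_u(y)=\binom{u}{(u+y)/2}.\]
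The polynomial $V$ is a product of $k^2$ linear factors. The next formula is due to Krattenthaler, Guttmann and Viennot \cite{KGV}, and we recall the short argument.

\begin{lemma}\label{lem:walks}
There is a number $\alpha_t>0$, depending only on $t$ and $k$, such that
\[W_t(y)=\alpha_t\,V(y)\prod_{i=1}^kb_{t+2k-1}(y_i)\]
whenever $0<y_1<\cdots<y_k$ and all $y_i\equiv t+1\pmod2$.
\end{lemma}

\begin{proof}
By reflection and the Lindstr\"om-Gessel-Viennot lemma, $W_t(y)$ is the determinant whose $(i,j)$ entry is the coefficient of $z^{y_i}$ in $(z+z^{-1})^t(z^{2j-1}-z^{1-2j})$. Column operations replace $z^{2j-1}-z^{1-2j}$ by $(z-z^{-1})(z+z^{-1})^{2j-2}$. The entry becomes $(y_i/u)\,b_u(y_i)$ with $u=t+2j-1$. Since
\[b_u(y)=\frac{(u+2)^2-y^2}{4(u+1)(u+2)}\,b_{u+2}(y),\]
this is $y_i\,b_{t+2k-1}(y_i)$ times a polynomial of degree exactly $k-j$ in $y_i^2$. The Vandermonde formula finishes the proof.
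\end{proof}

\subsection{Most Times Are Good}

\begin{proposition}\label{prop:good}
There is a constant $C$ such that, for all $n$ and all $T\geq1$, every time in $[T,2n-T]$ is good with probability at least $1-CT^{-1/4}$.
\end{proposition}

\begin{proof}
By symmetry and a union bound, it suffices to show that a time $\sigma\leq n$ fails to be good with probability at most $C\sigma^{-5/4}$. We may assume that $\sigma$ is larger than a constant. Put $r=\lceil\sigma^{1/12}\rceil$. If $\sigma$ is not good, then $\gamma(\sigma)<2r$ or $\rho(\sigma)\geq r$.

\medskip
\noindent\textbf{Small gaps.} The probability that $Y(\sigma)=y$ is proportional to $W_\sigma(y)W_{2n-\sigma}(y)$. By Lemma \ref{lem:walks}, it is proportional to $V(y)^2\prod_iw(y_i)$, where $w$ is the product of $b_{\sigma+2k-1}$ and $b_{2n-\sigma+2k-1}$, each divided by its maximum. Both indices are at least $\sigma$, and the first is at most $3k\sigma$. The usual estimates for binomial coefficients therefore give, for $y>0$ of the correct parity,
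\[w(y)\leq Ce^{-cy^2/\sigma}\quad\text{for all }y,\qquad w(y)\geq c\quad\text{for }y\leq\sqrt\sigma.\]

Restrict each $y_m$ to lie between $(2m-1)\sqrt\sigma/(2k)$ and $2m\sqrt\sigma/(2k)$. This leaves at least $c\sigma^{k/2}$ points $y$, and $V(y)^2\geq c\sigma^{k^2}$ at each of them. Hence
\[\sum_yV(y)^2\prod_iw(y_i)\geq c\,\sigma^{k^2+k/2}.\]

If $\gamma(\sigma)<2r$, then $y_m-y_{m-1}\leq3r$ for some $m$, where $y_0=0$. This difference is one of the factors of $V$, so $V(y)^2\leq Cr^2y_k^{2k^2-2}$. There are at most $3r$ choices for the difference, and $r\leq C\sqrt\sigma$. Summing over the other $k-1$ coordinates with the Gaussian bound, we find that such $y$ contribute at most $Cr^3\sigma^{k^2-1+(k-1)/2}$ to the sum. Thus
\[\Prob\big(\gamma(\sigma)<2r\big)\leq Cr^3\sigma^{-3/2}\leq C\sigma^{-5/4}.\]

\medskip
\noindent\textbf{Long runs.} Let $u$ be the even integer in $\{\sigma+r,\sigma+r+1\}$. Since $\sigma$ is large, $u\leq3n/2$. Any admissible choice of the first $u$ steps of $Y$, ending at $y$, has probability $W_{2n-u}(y)/M(k,n)$. We have $y_i\geq y^0_i$ for all $i$, and the functions $b_u$ decrease on positive arguments. So Lemma \ref{lem:walks} and \eqref{eq:growth} give
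\[\frac{W_{2n-u}(y)}{M(k,n)}\leq\frac{V(y)}{V(y^0)}\cdot\frac{M(k,n-u/2)}{M(k,n)}\leq C\sigma^{k^2}2^{-ku}.\]
In other words, an event which depends on the first $u$ steps is at most $C\sigma^{k^2}$ times as likely as it is for $k$ independent fair walks. If $\rho(\sigma)\geq r$, then some path has $r$ equal consecutive steps within $[\sigma-r,\sigma+r]$. Hence
\[\Prob\big(\rho(\sigma)\geq r\big)\leq C\sigma^{k^2}\cdot k(r+1)2^{1-r}\leq C\sigma^{-5/4}.\qedhere\]
\end{proof}

\subsection{The Summands of a Typical Polytope}

For $2\leq j\leq n$, let $\varepsilon_m(j)$ be $1$ if $D_m$ has a valley with right endpoint $j$, and $0$ otherwise. The \textbf{pattern} at $j$ is the $k\times2$ matrix with rows $(\varepsilon_m(j),\varepsilon_m(j+1))$.

\begin{lemma}\label{lem:patterns}
With probability at least $1-Ce^{-cn}$, every $k\times2$ matrix of zeros and ones is the pattern at some $j$ with $n/3\leq j<j+1\leq2n/3$.
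\end{lemma}

\begin{proof}
We have $\varepsilon_m(j)=1$ exactly when the $(j-1)$st up step of $D_m$ is followed by a down step. For $k$ independent infinite fair walks, the bits defined by this rule are independent and fair. There are at least $n/6-2$ disjoint pairs $\{j,j+1\}$ in the stated range. So for these walks, some matrix is missed with probability at most $4^k(1-4^{-k})^{n/6-2}$.

A random $k$-fan is obtained by conditioning the first $2n$ steps of these walks on an event of probability $M(k,n)/4^{kn}$. By \eqref{eq:growth}, this probability is only polynomially small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $T\leq n$, the conclusions of Proposition \ref{prop:good} and Lemma \ref{lem:patterns} hold together with probability at least $1-CT^{-1/4}$. Assume that they do. Call a segment $[i,j]$ \textbf{central} if $T\leq i+j-1\leq2n-T$. Every segment which is not central lies in $[1,T]$ or in $[n-T+1,n]$. Since $T\leq n/3$, every segment with right endpoint between $n/3$ and $2n/3$ is central.

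The pattern consisting of ones shows that each path has at least two central valleys. The peak between two consecutive central valleys occurs at a good time, so it is roomy. By Lemma \ref{lem:roomy}, $f$ equals $1$ on all central valleys, and any summand $g$ is constant on the central valleys of each path.

For each $m<k$, the pattern with row $m$ equal to $(0,1)$, row $m+1$ equal to $(1,0)$ and all other rows zero links $D_m$ to $D_{m+1}$ through central valleys. By Lemma \ref{lem:link}, the $k$ constants agree. Since $g$ vanishes wherever $f$ does, $g=cf$ on all central segments.

By Lemma \ref{lem:ties}(2), $\mu_g$ depends linearly on the summand $g$. A summand is determined by $c$ and by its values on at most $2\binom T2$ other segments. So the summands span a space of dimension at most $1+T(T-1)\leq T^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:negligible}]
Take $T=\lfloor n/3\rfloor$, and work on the event in the preceding proof. The pattern of ones gives central valleys $I$ of $D_1$ and $I'$ of $D_2$ with the same right endpoint. They are nested, and they are distinct because $f(I)=1$.

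Suppose that $P(f)=P(g_1)+\cdots+P(g_r)$. Some $g_t$ is positive on $I$, and hence also on $I'$. But the multisegment of a dilate of a lattice path matroid polytope is supported on an antichain.
\end{proof}

\section{Counting Primes}\label{sec:primes}

\subsection{A Construction of Primes}

We now turn a tuple of Dyck paths into a fan satisfying Proposition \ref{prop:criterion}. We move the paths apart and attach fixed initial and final pieces, which contain the links. The input paths are allowed to cross. We define $\rho(\sigma)$ for them as before.

\begin{proposition}\label{prop:construction}
Let $k,n'\geq1$, let $B\geq6$ be even, and put $L=2k(B+3)$. Consider the tuples $(D_1,\ldots,D_k)$ of Dyck paths of length $2n'$ such that
\begin{equation}\label{eq:spread}
B+D_m(\sigma)-D_{m-1}(\sigma)\geq2\rho(\sigma)\qquad\text{for all }m\in[k]\text{ and all }\sigma.
\end{equation}
There is an injection from these tuples to the prime MV polytopes of width $k$ in $\RR^{n'+L}$.
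\end{proposition}

\begin{proof}
Put $j_t=kB+3t$ for $1\leq t<k$. For $m\in[k]$, start with the interval
\[\big[\,mB+2,\ (L+mB)/2+1\,\big].\]
Delete from it each $j_t$ with $t\neq m-1$ and each $j_t+1$ with $t\neq m$. Call the resulting set $K_m$. It contains both ends of the interval, and its consecutive elements differ by at most $3$.

Let $\Gamma_m$ be the following path from height $0$. For each $j\in K_m$ in increasing order, it climbs until it has made $j-1$ up steps in total, and then it descends to height $mB$. This path has $L$ steps and ends with a down step. For $0\leq\sigma\leq L$ it satisfies
\begin{equation}\label{eq:gadget}
\min(\sigma,mB)\leq\Gamma_m(\sigma)\leq\min(\sigma,mB+3).
\end{equation}

Let $E_m$ consist of $\Gamma_m$, followed by $D_m+mB$, followed by the mirror image of $\Gamma_m$. This is a Dyck path of length $2(n'+L)$, with valleys at the two junctions. By \eqref{eq:spread} and \eqref{eq:gadget}, $(E_1,\ldots,E_k)$ is a fan. It determines $(D_1,\ldots,D_k)$, so it remains to check the hypotheses of Proposition \ref{prop:criterion}. As usual, $E_0=0$.

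The runs in the middle part of $E_m$ are those of $D_m$. In that part $E_m-E_{m-1}=B+D_m-D_{m-1}$ for every $m$. So every peak there is roomy by \eqref{eq:spread}.

Next consider an inner peak of $E_m$ at a time $\sigma<L$. Its two runs have the same length $p\leq3$, and its height is $mB+p$. By \eqref{eq:gadget},
\[E_m(\sigma)-E_{m-1}(\sigma)\geq B+p-3\geq2p.\]
The peak comes after a down step, so $\sigma>mB+p$. For $m<k$, it follows that $E_{m+1}(\sigma)\geq\min(\sigma,(m+1)B)>E_m(\sigma)$. Hence the peak is roomy. The same holds in the final part by symmetry.

Finally, the valleys of $E_m$ up to time $L$ have as right endpoints exactly the elements of $K_m$. Later valleys have right endpoints larger than $\max K_m$, which exceeds every $j_t+1$. Among the sets $K_m$, only $K_{t+1}$ contains $j_t$ and only $K_t$ contains $j_t+1$. So $j_t$ links $E_t$ to $E_{t+1}$.
\end{proof}

\subsection{The Number of Primes}

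\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) By Proposition \ref{prop:good}, there is $T\geq3$, depending only on $k$, with the following property. For every $n'\geq T$, at least half of the $k$-fans of length $2n'$ are good at all times in $[T,2n'-T]$.

We claim that every such fan satisfies \eqref{eq:spread} with $B=2T$. This is clear at good times. Let $\sigma<T$. A run containing $\sigma$ either lies in $[0,T]$, or it contains the good time $T$ and has length at most $\gamma(T)/2\leq T$. In both cases its length is at most $T$. So $2\rho(\sigma)\leq B$, which implies \eqref{eq:spread}. The case $\sigma>2n'-T$ is symmetric.

Proposition \ref{prop:construction} now gives a constant $L$ such that
\[p(k,n)\geq\tfrac12M(k,n-L)\qquad\text{for all }n\geq L+T.\]
By \eqref{eq:growth}, $M(k,n-L)/M(k,n)\to4^{-kL}$. This proves the lower bound.

For the upper bound, let $g$ be a nonzero integral multisegment of width at most $k$ whose segments lie in $[3,n]$. Let $h$ give weight one to $[1,2]$ and weight zero to all other segments. Then $g+h$ has width at most $k$, and $P(g+h)=P(g)+P(h)$ is not prime. There are $M(k,n-2)-1$ such polytopes, which is a positive proportion by \eqref{eq:growth}. The order of growth of $p(k,n)$ also follows from \eqref{eq:growth}.

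(2) We have $p(k,n)\leq M(k,n)\leq4^{kn}$. For the lower bound, fix an integer $H\geq2$. Let $B=4H$, $L=2k(B+3)$ and $n'=n-L$. Since $k=o(n)$, we have $n'=(1-o(1))n$.

Any $k$ Dyck paths of height at most $H$ have runs of length at most $H$, so they satisfy \eqref{eq:spread}. Concatenating Dyck paths of length $2H$ gives at least $\operatorname{Cat}(H)^{\lfloor n'/H\rfloor}$ paths of length $2n'$ and height at most $H$, where $\operatorname{Cat}(H)$ is the Catalan number. By Proposition \ref{prop:construction},
\[\liminf_{n\to\infty}\frac{\log p(k,n)}{kn}\geq\frac{\log\operatorname{Cat}(H)}{H}.\]
The right side tends to $\log4$ as $H\to\infty$.
\end{proof}

\subsection{Prime Simple Modules}

We end with a consequence for the quiver Hecke (KLR) algebras of type $A_{n-1}$. The \textbf{character polytope} of a module $N$ of weight $\nu$ is the convex hull of the weights $\nu'$ such that the restriction of $N$ to weight $(\nu',\nu-\nu')$ is nonzero. Tingley and Webster \cite{TW} proved that taking character polytopes is a bijection from simple modules, up to grading shift, to MV polytopes, up to translation. A simple module of nonzero weight is \textbf{prime} if it is not a convolution product of two modules of nonzero weight.

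\begin{corollary}\label{cor:KLR}
Fix $k\geq1$. Among the $M(k,n)$ simple modules whose character polytope has width at most $k$, the proportion of prime modules is bounded away from zero as $n\to\infty$.
\end{corollary}

\begin{proof}
If a convolution product is simple, then so are both of its factors. The character of the product is the shuffle product of their characters, so its polytope is the Minkowski sum of their polytopes. A simple module whose polytope is prime is therefore prime, and Theorem \ref{thm:C} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} J. E. Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. 116 (2003), 567--588.

\bibitem{AK} J. Anderson and M. Kogan, \emph{Mirkovi\'c-Vilonen cycles and polytopes in type A}, Int. Math. Res. Not. (2004), no. 12, 561--591.

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. 122 (1996), 49--149.

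\bibitem{BMN} J. Bonin, A. de Mier and M. Noy, \emph{Lattice path matroids: enumerative aspects and Tutte polynomials}, J. Combin. Theory Ser. A 104 (2003), 63--94.

\bibitem{DKK} V. Danilov, A. Karzanov and G. Koshevoy, \emph{Tropical Pl\"ucker functions and their bases}, Tropical and Idempotent Mathematics, Contemp. Math. 495 (2009), 127--158.

\bibitem{FMS} A. Fink, K. M\'esz\'aros and A. St. Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. 332 (2018), 465--475.

\bibitem{Fujishige} S. Fujishige, \emph{Submodular Functions and Optimization}, 2nd ed., Elsevier, 2005.

\bibitem{Kamnitzer} J. Kamnitzer, \emph{Mirkovi\'c-Vilonen cycles and polytopes}, Ann. of Math. 171 (2010), 245--294.

\bibitem{KLZ} G. A. Koshevoy, F. Li and L. Zhang, \emph{Stability of type A Mirkovi\'c-Vilonen polytopes under Minkowski sum via weak separation}, arXiv:2605.25023.

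\bibitem{KGV} C. Krattenthaler, A. J. Guttmann and X. G. Viennot, \emph{Vicious walkers, friendly walkers and Young tableaux II: with a wall}, J. Phys. A 33 (2000), 8835--8866.

\bibitem{SCV} M. de Sainte-Catherine and G. Viennot, \emph{Enumeration of certain Young tableaux with bounded height}, Combinatoire \'enum\'erative, Lecture Notes in Math. 1234 (1986), 58--67.

\bibitem{Sanchez} M. Sanchez, \emph{Mirkovi\'c-Vilonen polytopes from combinatorics}, arXiv:2311.16979.

\bibitem{Stanley} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.

\bibitem{TW} P. Tingley and B. Webster, \emph{Mirkovi\'c-Vilonen polytopes and Khovanov-Lauda-Rouquier algebras}, Compos. Math. 152 (2016), 1648--1696.

\end{thebibliography}

\end{document}
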